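\documentclass{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbf{A}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Kl}{\operatorname{Kl}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ol}{\overline}
\newcommand{\e}{\varepsilon}
\newcommand{\sg}[1]{\left\langle{#1}\right\rangle}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\title{Long bilinear forms with hyper-Kloosterman sums}
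\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q$ be prime and $r\ge 2$. Orthogonality of characters bounds a bilinear
form with kernel $\Kl_r(am\ol n)$ by $q^{1/2}\|\alpha\|\|\beta\|$. We save a
power of $q$ over this bound whenever $m,n\le q^{1-\eta}$, which is the widest
possible range of exponents. For the kernel $\Kl_r(amn)$ with $r\ge3$ we save
$\exp(-c\log q/\log\log q)$ in the same range. As applications, we evaluate the
first moment of twisted modular $L$-functions against any Dirichlet polynomial
of length $q^{1-\eta}$, and show that the squares of Gauss sums remain
equidistributed when weighted by the squared modulus of such a polynomial.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

When twisted $L$-functions are averaged over the characters of a prime modulus
$q$, the Gauss sums in their functional equations give rise to bilinear forms
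with Kloosterman sums. Such a form can be bounded either term by term or by
orthogonality of characters, and applications usually need more than both.
For hyper-Kloosterman sums, the established way of doing better is the method of
Kowalski, Michel and Sawin \cite{KMS}, which is designed for variables of size
about $q^{1/2}$. Here we compute the trace of a power of the underlying matrix in
two ways. This improves on orthogonality for variables of any size up to
$q^{1-\eta}$.

We need some notation. Write $e_q(x)=e^{2\pi ix/q}$, and let $\ol x$ be the
inverse of $x\in\F_q^*$. The normalized hyper-Kloosterman sum is
\[
\Kl_r(x)=q^{-(r-1)/2}\sum_{x_1\cdots x_r=x}e_q(x_1+\dots+x_r)\qquad(x\in\F_q^*).
\]
For $a\in\F_q^*$, $1\le N<q$, and complex sequences $\alpha,\beta$, put
\[
B^-=\sum_{m,n\le N}\alpha_m\beta_n\Kl_r(am\ol n),\qquad
B^+=\sum_{m,n\le N}\alpha_m\beta_n\Kl_r(amn).
\]
Deligne's bound $|\Kl_r|\le r$ and orthogonality (see \S\ref{prelim}) give
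\begin{equation}\label{triv}
|B^\pm|\le\min(rN,q^{1/2})\,\|\alpha\|\,\|\beta\|,
\end{equation}
where $\|\cdot\|$ is the $\ell^2$ norm. The factor $q^{1/2}$ is attained when
$N=q-1$. We show that it is far from attained once $N$ is a smaller power of $q$.

\begin{theorem}\label{main}
Fix $r\ge2$ and $0<\eta<1$. For all primes $q$, all $a\in\F_q^*$ and all
$N\le q^{1-\eta}$,
\begin{equation}\label{minus}
B^-\ll_{r,\eta}q^{1/2-\eta^2/100}\,\|\alpha\|\,\|\beta\|.
\end{equation}
If $r\ge3$, then in the same range
\begin{equation}\label{plus}
B^+\ll_{r,\eta}q^{1/2}\exp\Bigl(-c(\eta)\frac{\log q}{\log\log 3q}\Bigr)
\|\alpha\|\,\|\beta\|
\end{equation}
with $c(\eta)>0$. Finally, for $r\ge2$ and every $N<q$,
\begin{equation}\label{short}
B^-\ll_r q^{1/3}N^{1/4}(\log q)^{1/2}\,\|\alpha\|\,\|\beta\|.
\end{equation}
\end{theorem}

Theorem \ref{main} should be compared with two lines of earlier work. For general
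trace functions, Fouvry, Kowalski and Michel proved bounds of
P\'olya--Vinogradov strength \cite{FKM}. Kowalski, Michel and Sawin went further
for $B^+$, saving $q^{-1/64+\e}$ at $N=q^{1/2}$ \cite{KMS}. In that range their
bound has the shape $N^{5/8}q^{11/64+\e}$, so it improves on \eqref{triv} only
for $N<q^{21/40}$. The method has since been extended to many other trace
functions and to monomials such as $m\ol n$ \cite{FKMS}. At $N=q^{1/2}$, the
saving in \eqref{short} is $q^{-1/24+\e}$. The kernel $\Kl_2(m\ol n)$ also occurs
in the work of Khan and Ngo \cite{KN}, who treat coefficients that factor.

The second line concerns $B^+$ with $r=2$, where the kernel comes from a
representation of $\operatorname{SL}_2(\F_q)$. This structure was exploited by
Shkredov \cite{Sh}, by Pascadi \cite{Pa}, and by Blomer and Pascadi \cite{BP}.
Through expansion in $\operatorname{SL}_2$ it gives a power saving for all
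lengths up to $q^{1-\eta}$, even for composite moduli \cite{Cau}. The kernels in
Theorem \ref{main} do not come from such a representation. As far as we know, no
improvement of \eqref{triv} had been published for any of them when $N$ is close
to $q$.

Our proof follows the pattern of Sarnak--Xue \cite{SX} and Bourgain--Gamburd
\cite{BG}: a large singular value must occur with high multiplicity, while a
bound for a trace leaves no room for this. The expansion of the trace over words
is modeled on the $\operatorname{SL}_2$ arguments just cited. In place of the
multiplicity supplied by a finite group, we use an approximate multiplicity that
comes from dilating by small integers, much as in amplification \cite{DFI}. In
place of growth in the group, we prove square-root cancellation for a family of
exponential sums in $2rk$ variables, outside linear subspaces whose codimension
grows with $k$. For $B^-$ these sums are degenerate at infinity, and most of the
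work lies there.

The method has limits. For $B^+$ we have too few dilations to reach a power
saving, and \eqref{plus} is presumably far from the truth. We treat only prime
moduli, and we prove nothing for $r=1$.

The first application concerns the normalized Gauss sums
\[
\e_\chi=q^{-1/2}\sum_{x\in\F_q^*}\chi(x)e_q(x),
\]
which are equidistributed on the unit circle by Deligne's bound (\cite{GKM},
Chapter 9). For $r\ge1$ we have
\begin{equation}\label{gauss}
\frac1{q-1}\sum_{\chi\bmod q}\e_\chi^r\,\ol{\chi(x)}=q^{-1/2}\Kl_r(x).
\end{equation}
Hence \eqref{minus} and Weyl's criterion give the following.

\begin{corollary}\label{corG}
Let $A(\chi)=\sum_{n\le q^{1-\eta}}\alpha_n\chi(n)$ with arbitrary coefficients,
not all zero. For every integer $r$ with $|r|\ge2$,
\[
\sum_{\chi\bmod q}\e_\chi^r\,|A(\chi)|^2
\ll_{r,\eta}q^{-\eta^2/100}\sum_{\chi\bmod q}|A(\chi)|^2 .
\]
In particular, the numbers $\e_\chi^2$, weighted by $|A(\chi)|^2$, become
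equidistributed on the unit circle as $q\to\infty$, uniformly in $A$.
\end{corollary}

\noindent{\em Remark:} The trivial character carries a proportion $O(q^{-\eta})$
of the weight and can be ignored. A polynomial of length $q-1$ can be
concentrated on one character, so $\eta=0$ is not allowed.\medskip

Now let $f$ be a fixed Hecke eigenform in $S_\kappa(\operatorname{SL}_2(\Z))$,
with eigenvalues $\lambda(n)$ normalized so that $\lambda(n)\ll n^\e$ and the
central point is $\frac12$.

\begin{corollary}\label{corL}
Let $M\le q^{1-\eta}$ and $|\alpha_m|\le1$. Then
\begin{equation}\label{first}
\frac1{q-1}\sum_{\chi\ne\chi_0}L(\tfrac12,f\otimes\chi)
\sum_{m\le M}\frac{\alpha_m\chi(m)}{\sqrt m}
=\alpha_1+O_{f,\eta}(q^{-\eta^2/1000}).
\end{equation}
If $g\in C_c^\infty(0,\infty)$, $a\in\F_q^*$ and $Y\ge q^{1+\eta}$, then
\begin{equation}\label{prog}
\sum_{m\le M}\Bigl|\sum_{n\equiv a\ol m\ (q)}\lambda(n)g(n/Y)\Bigr|^2
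\ll_{f,g,\eta}Yq^{-\eta^2/250}.
\end{equation}
\end{corollary}

\noindent{\em Remarks:} Weil's bound gives an asymptotic formula as in
\eqref{first} only for $M\le q^{1/2-\eta}$. By \eqref{prog} and Cauchy--Schwarz,
the sum of $\alpha_m\lambda(n)g(n/Y)$ over $mn\equiv a \pmod q$ is $o(MY/q)$ as
soon as $MY\ge q^{2-\eta^2/300}$. Thus these convolutions are equidistributed to
a single modulus beyond the square root of their length.

\begin{proof}
Put $H=q^{\eta/2}$. By the approximate functional equation (\cite{IK}, \S5.2),
for $\chi\neq\chi_0$ the central value equals
\[
\sum_{n}\frac{\lambda(n)\chi(n)}{\sqrt n}V\Bigl(\frac n{qH}\Bigr)
+i^\kappa\e_\chi^2\sum_n\frac{\lambda(n)\ol{\chi(n)}}{\sqrt n}
V\Bigl(\frac{nH}q\Bigr),
\]
where $V(y)=1+O(y)$ and $V$ decays rapidly. Including this expression for
$\chi_0$ in the average costs $O(q^\e(MH/q)^{1/2})=O(q^{-\eta/4+\e})$.
In the first sum, orthogonality forces $mn=1+jq$. The term $j=0$ is
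$\alpha_1+O(q^{-1})$, and the others contribute
\[
\ll q^\e\sum_{j\le MHq^\e}(jq)^{-1/2}\ll q^{-\eta/4+2\e}.
\]
By \eqref{gauss}, the second sum contributes
\[
\frac{i^\kappa}{\sqrt q}\sum_{m,n}\frac{\alpha_m\lambda(n)}{\sqrt{mn}}
V\Bigl(\frac{nH}q\Bigr)\Kl_2(n\ol m).
\]
The terms $n>q^{1-\eta/3}$ are negligible, and \eqref{minus} bounds the rest by
$q^{-\eta^2/900+\e}$. This proves \eqref{first}.

For \eqref{prog}, detect the congruence by additive characters and apply the
Voronoi formula. Up to a negligible error the inner sum is
\[
\frac Y{q^{3/2}}\sum_{n\le q^{1-\eta/2}}\lambda(n)\,
\widetilde g\Bigl(\frac{nY}{q^2}\Bigr)\Kl_2(an\ol m),
\]
where $\widetilde g(y)=2\pi i^\kappa\int g(u)J_{\kappa-1}(4\pi\sqrt{uy})\,du$ is
bounded and decays rapidly. The sequence $\lambda(n)\widetilde g(nY/q^2)$ has norm
$O(q^{1+\e}Y^{-1/2})$. By \eqref{minus} and duality, the left side of
\eqref{prog} is $O(Yq^{-\eta^2/200+2\e})$.
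\end{proof}

\section{Notation and preliminaries}\label{prelim}

Implied constants may depend on $r$, $\eta$, and an integer $k$ introduced below.
In view of \eqref{triv} we may assume that $q$ is large.

Define two operators on $\ell^2(\F_q^*)$ by
\[
(U^\pm\beta)(m)=q^{-1/2}\sum_{n\in\F_q^*}\Kl_r(mn^{\pm1})\beta(n).
\]
The operator $U^-$ is a multiplicative convolution with eigenvalues $\e_\chi^r$.
These have modulus $1$, except that $\e_{\chi_0}=-q^{-1/2}$. The operator $U^+$
is $U^-$ composed with inversion. Therefore, for $U=U^\pm$,
\begin{equation}\label{unit}
UU^*=U^*U=1-(1-q^{-r})\Pi,
\end{equation}
where $\Pi$ is the orthogonal projection onto the constants.

We write $[1,N]$ for the image in $\F_q^*$ of the integers $1\le n\le N$. Let
$\nu^\pm$ be the maximum of $|\sg{U^\pm\beta,\alpha}|$ over unit vectors $\alpha$
supported on $[1,N]$ and $\beta$ supported on $a^{\pm1}[1,N]$. Then
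$\nu^\pm\le1$, and
\begin{equation}\label{nu}
|B^\pm|\le q^{1/2}\nu^\pm\|\alpha\|\,\|\beta\|
\end{equation}
for all sequences $\alpha,\beta$. Our task is to bound $\nu^\pm$.

We use $\ell$-adic sheaves with $\ell=2$, and fix an isomorphism
$\ol\Q_\ell\cong\C$. For a function $\Phi$ on a variety over a finite field $F$
of characteristic $q$, we write $\cL(\Phi)$ for the Artin--Schreier sheaf with
trace function $e_q(\Tr_{F/\F_q}\Phi)$. A bounded complex is called lisse, or
tame, if its cohomology sheaves are. It is {\em lisse near} a divisor $D$ if it
is lisse on $V-D$ for some Zariski open $V\supset D$. We record two standard
facts.

\begin{lemma}\label{spread}
Let $S$ be of finite type over $\Z[1/2]$, let $X\to S$ be smooth of finite type,
and let $D\subset X$ be a divisor which is smooth over $S$. Let $\cK$ be a
bounded constructible $\Z_\ell$-complex on $X-D$. Suppose that $\cK_s$ is lisse
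near $D_s$ for every $s\in S(\C)$. Then for every geometric point $s$ of
sufficiently large characteristic, $\cK_s$ is lisse near $D_s$ and tame along
$D_s$.
\end{lemma}

\begin{proof}
By noetherian induction we may assume that $S$ is integral, and we may shrink it.
We may also assume that its generic point has characteristic $0$, and then that
$S$ is smooth over $\Z$. The function field of $S$ embeds in $\C$. So $\cK$ is
lisse near $D$ on the generic fiber, and hence on $X$ after shrinking $S$. The
generic points of $D$ have characteristic $0$, so the ramification along $D$ is
tame. By Abhyankar's lemma it is tame on every fiber (\cite{SGA1}, XIII;
\cite{Ka80}, \S4.7).
\end{proof}

\begin{lemma}\label{weight}
Let $X$ be a smooth geometrically connected variety over a finite field $F$, and
let $\cK$ be a lisse mixed complex on $X$ with trace function $t$. Suppose that
for some dense open $X_0\subset X$, the mean of $|t|^2$ over $X_0(F')$ is bounded
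as $F'$ runs through the finite extensions of $F$. Then on every $X(F')$, $|t|$
is at most the sum of the ranks of the cohomology sheaves of $\cK$.
\end{lemma}

\begin{proof}
Write the class of $\cK$ as $\sum c_i[\cF_i]$, where the $c_i$ are nonzero
integers and the $\cF_i$ are distinct irreducible lisse sheaves. Each $\cF_i$ is
pure \cite{De}. Let $w$ be the largest weight that occurs. By the orthogonality
relations, the mean of $|F'|^{-w}|t|^2$ over $X_0(F')$, averaged over the degree
$[F':F]$, tends to the sum of the $c_i^2$ for which $\cF_i$ has weight $w$.
Hence $w\le0$, and the bound follows.
\end{proof}

\section{The dilation operators}\label{dil}

For $c\in\F_q^*$ let $(S_c\alpha)(x)=\alpha(\ol cx)$. This operator is unitary,
multiplies supports by $c$, and satisfies
\begin{equation}\label{comm}
S_cU^-=U^-S_c,\qquad S_cU^+=U^+S_{\ol c}.
\end{equation}
Let $\alpha$ be a unit vector supported on $[1,N]$, and let $\cC$ be a set of
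positive integers $c$ with $cN<q$. Let $\Gamma$ be the norm of the Gram matrix of
the vectors $S_c\alpha$, $c\in\cC$. Equivalently, $\Gamma$ is the least number
such that
\[
\sum_{c\in\cC}|\sg{v,S_c\alpha}|^2\le\Gamma\|v\|^2\quad\text{for all }v.
\]
The ratio $|\cC|/\Gamma$ will play the role of a multiplicity. We use one set
$\cC$ for each sign.

\begin{lemma}\label{primes}
If $L\ge2$, $LN<q$, and $\cC$ is the set of primes up to $L$, then
$\Gamma/|\cC|\ll(\log q)^2/L$.
\end{lemma}

\begin{proof}
The vector $S_c\alpha$ is supported on integers $x<q$ divisible by $c$. So
$|\sg{v,S_c\alpha}|^2\le\sum_{x<q,\ c|x}|v(x)|^2$. Each $x$ has $O(\log q)$ prime
factors, whence $\Gamma\ll\log q$. Also $|\cC|\gg L/\log q$.
\end{proof}

\begin{lemma}\label{divisors}
Let $N\le q^{1-\eta}$ and $y=\frac\eta4\log q$. Let $R$ be the product of the
primes in $(y,2y]$, and let $\cC$ be the set of divisors of $R$. Then for large
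$q$ we have $R\le\frac12q^{\eta/2}$ and
\[
\Gamma/|\cC|\le\exp(-c_1\log q/\log\log q),\qquad c_1=c_1(\eta)>0.
\]
\end{lemma}

\begin{proof}
By the prime number theorem $\log R\sim y$, and $R$ has $\omega\sim y/\log y$
prime factors. Let $\gamma=|\alpha|$. The entries of the Gram matrix have modulus
at most $1$, so
\begin{equation}\label{HS}
\Gamma^2\le\sum_{c,c'}|\sg{S_c\alpha,S_{c'}\alpha}|^2
\le\sum_{c,c'}\sg{S_c\gamma,S_{c'}\gamma}
=|\cC|^2\Bigl\|\prod_{p|R}\frac{1+S_p}2\,\gamma\Bigr\|^2.
\end{equation}
Since $RN<q$, the last norm can be computed in $\ell^2$ of the positive integers.
For a finitely supported sequence $(u_v)_{v\ge0}$ with $u_{-1}=0$, Hardy's
inequality states that $\sum|u_v-u_{v-1}|^2\ge\frac14\sum|u_v|^2(v+1)^{-2}$. By
the parallelogram law,
\[
\sum_{v\ge0}\Bigl|\frac{u_v+u_{v-1}}2\Bigr|^2
\le\sum_{v\ge0}\Bigl(1-\frac1{16(v+1)^2}\Bigr)|u_v|^2 .
\]
Apply this with $v=\ord_p(m)$ for each $p|R$ in turn. The squared norm in
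\eqref{HS} is then at most
\[
\max_{m\le N}\prod_{p|R}\Bigl(1-\frac1{16(\ord_p(m)+1)^2}\Bigr).
\]
Now $\sum_{p|R}\ord_p(m)\le\log q/\log y\le5\omega/\eta$, so at least half of the
primes $p|R$ have $\ord_p(m)\le10/\eta$. The product is therefore at most
$\exp(-\eta^2\omega/4000)$.
\end{proof}

\section{The test function}\label{test}

Let $1\le X\le q/2$, and put $K=\lfloor q/(2X)\rfloor$. We use the Fej\'er kernel
\[
W(x)=4\Bigl|\frac1K\sum_{h=0}^{K-1}e_q(hx)\Bigr|^2=\sum_{h\in\F_q}w(h)e_q(hx).
\]
It is nonnegative, and $W\ge4(2/\pi)^2>1$ on $[1,X]$. Its coefficients satisfy
\begin{equation}\label{w}
0\le w(h)\le4/K,\qquad\sum_hw(h)=4.
\end{equation}

In the case of $U^-$, we take $\cC$ as in Lemma \ref{primes}, assume $X\ge LN$,
and put $b=a$. In the case of $U^+$, we take $\cC$ as in Lemma \ref{divisors},
assume $X\ge RN$, and put $b=\ol aR$. Then for all $c\in\cC$,
\begin{equation}\label{supp}
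c[1,N]\subset[1,X],\qquad c^{\mp1}a^{\pm1}[1,N]\subset\ol b\,[1,X].
\end{equation}
For $U^+$ the second inclusion holds because $\ol c=\ol R\cdot(R/c)$.

Let $P$ and $Q$ be the operators of multiplication by $W(x)$ and $W(bx)$. For
$U=U^\pm$ and an integer $k\ge2$, we shall estimate
\begin{equation}\label{I}
I^\pm_k=\Tr\bigl((PUQU^*)^k\bigr)
\end{equation}
from below by means of singular values, and from above by expanding $W$.

\section{Spectral side}

\begin{proposition}\label{spec}
Let $\alpha,\beta$ be unit vectors attaining $\nu^\pm$, and let $\Gamma$ be
attached to $\alpha$ as in \S\ref{dil}. Then
\[
(\nu^\pm)^{2k}\le\frac{\Gamma}{|\cC|}\,I_k^\pm.
\]
\end{proposition}

\begin{proof}
The trace $I_k^\pm$ is the sum of the $2k$-th powers of the singular values of
$P^{1/2}UQ^{1/2}$. Let $J$ and $J'$ be the projections onto the functions
supported on $[1,X]$ and on $\ol b[1,X]$, and let $G=JUJ'$. Since $W\ge1$ on
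$[1,X]$, we obtain $G$ from $P^{1/2}UQ^{1/2}$ by multiplying on both sides by
diagonal operators of norm at most $1$. Hence $\Tr((GG^*)^k)\le I_k^\pm$.

By \eqref{comm} and \eqref{supp},
$|\sg{GS_{c^{\mp1}}\beta,S_c\alpha}|=\nu^\pm$ for every $c\in\cC$. Thus
$\|G^*S_c\alpha\|\ge\nu^\pm$, and Jensen's inequality gives
\[
\sg{(GG^*)^kS_c\alpha,S_c\alpha}\ge(\nu^\pm)^{2k}.
\]
Sum this over $c$, and expand in an orthonormal eigenbasis of $GG^*$. By the
definition of $\Gamma$, the sum of the left sides is at most
$\Gamma\Tr((GG^*)^k)$.
\end{proof}

\section{Geometric side}

Let $E_h$ denote multiplication by $e_q(hx)$. For $h,t\in\F_q^k$ put
\[
T^\pm(h,t)=\Tr\bigl(E_{h_1}UE_{t_1}U^*\cdots E_{h_k}UE_{t_k}U^*\bigr).
\]
Then $|T^\pm(h,t)|<q$, and
\begin{equation}\label{geom}
I_k^\pm=\sum_{h,t}T^\pm(h,t)\prod_{j=1}^kw(h_j)w(\ol bt_j).
\end{equation}
From now on the index $j$ is read modulo $k$. Opening the Kloosterman sums, we
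find
\begin{equation}\label{Tsum}
T^\pm(h,t)=q^{-rk}\sum_{z\in Z^\pm(\F_q)}e_q(\Phi(z)),
\end{equation}
where
\[
\Phi=\sum_{j=1}^k\Bigl(h_jm_j+t_jn_j+\sum_{i=1}^rx_{ji}-\sum_{i=1}^ry_{ji}\Bigr),
\]
and $Z^\pm$ is the split torus in the variables $m_j,n_j,x_{ji},y_{ji}$ given by
\[
\prod_ix_{ji}=m_jn_j^{\pm1},\qquad\prod_iy_{ji}=m_{j+1}n_j^{\pm1}.
\]
The variables other than $x_{j1},y_{j1}$ are coordinates on $Z^\pm$, so its
dimension is $2rk$. Thus $T^\pm\ll1$ means square-root cancellation in
\eqref{Tsum}.

\begin{proposition}\label{Tplus}
If $r\ge3$, $k\ge1$, and all $h_j,t_j$ are nonzero, then $T^+(h,t)\ll1$.
\end{proposition}

\begin{proof}
Let $\Delta$ be the convex hull of $0$ and the exponents of $\Phi$. It has full
dimension $d=2rk$. By the theorem of Adolphson--Sperber and Denef--Loeser
(\cite{AS}; \cite{DL}, Theorem 1.3), the sum in \eqref{Tsum} is at most
$d!\operatorname{vol}(\Delta)q^{d/2}$ provided that, for each face $\sigma$ of
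$\Delta$ not containing $0$, the part $\Phi_\sigma$ of $\Phi$ supported on
$\sigma$ has no critical point on $Z^+(\ol\F_q)$.

Such a face is cut out by $v=1$, for a linear form $v$ with $v\le1$ on $\Delta$.
For each $j$ we have $\sum_iv(x_{ji})=v(m_j)+v(n_j)\le2<r$, so some $x_{ji'}$ is
not on $\sigma$. If another $x_{ji}$ is on $\sigma$, differentiate along the
subgroup which scales $x_{ji}$ and $x_{ji'}$ inversely. The derivative of
$\Phi_\sigma$ is $x_{ji}\ne0$. The same applies to the $y_{ji}$. In the remaining
case $\Phi_\sigma$ is a nonzero linear form in the coordinates $m_j,n_j$, and
again has no critical point.
\end{proof}

For $T^-$ this criterion always fails, on the face spanned by all the $x_{ji}$
and $y_{ji}$. We say that an index $j$ is {\em separated} if
\begin{equation}\label{sep}
h_{j+1}+\dots+h_{j+l}\neq0\quad\text{and}\quad h_{j-l+1}+\dots+h_j\ne0
\qquad(1\le l\le k-1).
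\end{equation}
The following will be proved in \S\ref{est}.

\begin{proposition}\label{Tminus}
Let $r\ge2$ and $k\ge2$. Suppose that for some $j$, both $j-1$ and $j$ are
separated and $t_{j-1}t_j\ne0$. Then $T^-(h,t)\ll1$.
\end{proposition}

Granting this, we can bound the geometric side.

\begin{proposition}\label{Ibound}
For $r\ge2$ we have
\[
I_k^-\ll1+qK^{1-k/8}\qquad\text{and}\qquad I_2^-\ll1+qK^{-3}.
\]
For $r\ge3$ we have $I_k^+\ll1+qK^{-k-1}$.
\end{proposition}

\begin{proof}
By \eqref{w}, the total weight in \eqref{geom} is $4^{2k}$, and a linear subspace
of $\F_q^{2k}$ of codimension $e$ has weight $O(K^{-e})$. So it suffices to show
that $T^\pm\ll1$ outside $O(1)$ subspaces of the appropriate codimension.

First we note that a word of length $k=1$ has bounded trace unless $h=t=0$. If
exactly one parameter vanishes, this follows from \eqref{unit}. If neither does,
it follows from Proposition \ref{Tplus} for $T^+$, and for $T^-$ from
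\[
T^-(h,t)=q^{-1}\sum_{x\in\F_q^*}|\Kl_r(x)|^2\sum_{n\in\F_q^*}e_q((hx+t)n).
\]
If a parameter in a longer word vanishes, we may delete it and merge its two
neighbors into their sum. By \eqref{unit} this changes the trace by at most $1$,
and it lowers $k$ by one. Repeat the step as long as possible. By Proposition
\ref{Tplus}, $T^+\ll1$ unless we end at $k=1$ with $h=t=0$. In that event $k+1$
sums over disjoint nonempty sets of the original parameters vanish. This gives
the bound for $I_k^+$. When $k=2$, Proposition \ref{Tminus} applies whenever all
four parameters are nonzero, so the same argument bounds $I_2^-$.

Now let $k$ be general, and suppose that Proposition \ref{Tminus} does not apply.
Then at least $k/2$ indices $j$ either have $t_j=0$ or are not separated. If at
least $k/4$ of the $t_j$ vanish, we are in a subspace of codimension at least
$k/4$. Otherwise at least $k/4$ indices are not separated. Use
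$H_j=h_1+\dots+h_j$, $1\le j\le k$, as coordinates. For each such index $j$ there
is $j'\ne j$ with $H_{j'}-H_j\in\{0,\pm H_k\}$. The graph formed by these pairs
contains a forest with at least $k/8$ edges. The differences $H_{j'}-H_j$ along
the edges of a forest are linearly independent. Hence the corresponding linear
conditions have rank at least $k/8-1$.
\end{proof}

\section{Estimation of $T^-(h,t)$}\label{est}

This section proves Proposition \ref{Tminus}. We write $Z=Z^-$ and $T=T^-$. We
first show that if $j$ is separated, then the cohomology of the sum \eqref{Tsum}
is lisse in $t_j\in\Gm$. The proposition is thereby reduced to a bound on
average, which is easy.

By cyclic symmetry we may take the separated index to be $k$. Put
$\Psi=\Phi-t_kn_k$, and define
\begin{align*}
\pi:Z&\longrightarrow\A^2,& z&\longmapsto(n,u)=(n_k,\Psi(z)),\\
\varpi:Z\times\Gm&\longrightarrow\Gm\times\A^1,&
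(z,\tau)&\longmapsto(\tau,c)=(\tau,\tau n_k+\Psi(z)).
\end{align*}
Let $\cF=R\pi_!\Z_\ell$ and $\cG=R\varpi_!\Z_\ell$. The stalk of $\cG$ at
$(\tau,c)$ is the compactly supported cohomology of $\cF$ on the line
$\tau n+u=c$. Let $D\subset\PP^2$ be the line at infinity, with the two points of
the coordinate axes removed.

\subsection{Archimedean computation}

In this subsection the parameters $h_1,\dots,h_k$ and $t_1,\dots,t_{k-1}$ are
fixed complex numbers, and $k$ is separated. Abbreviate $x_j=x_{j1}$ and
$y_j=y_{j1}$. For a coordinate $\xi$ on $Z$, let
$\partial_\xi=\xi\,\partial/\partial\xi$. Then
\begin{equation}\label{derivs}
\begin{aligned}
\partial_{x_{ji}}\Psi&=x_{ji}-x_j,&\qquad
\partial_{m_j}\Psi&=h_jm_j+x_j-y_{j-1},\\
\partial_{y_{ji}}\Psi&=y_j-y_{ji},&\qquad
\partial_{n_j}\Psi&=t_jn_j-x_j+y_j\quad(j\ne k).
\end{aligned}
\end{equation}

\begin{lemma}\label{grad}
There is $\rho>0$ such that at every point of $Z(\C)$ with $|n_k|>\rho$ and
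$|\Psi|>\rho$, one of the derivatives \eqref{derivs} has modulus at least
$1/\rho$.
\end{lemma}

\begin{proof}
If not, there is a sequence of points along which $n_k\to\infty$,
$\Psi\to\infty$, and all the derivatives \eqref{derivs} tend to $0$.
Substituting them into $\Psi$ gives
\begin{equation}\label{value}
\Psi=r\sum_{j=1}^k(x_j-y_j)-(x_k-y_k)+o(1).
\end{equation}
We will show that the right side is bounded. Pass to a subsequence on which each
of $|m_j|$, $|x_j|$, $|y_j|$, $|x_j/m_j|$, $|y_j/m_{j+1}|$ has a limit in
$[0,\infty]$.

Call $j$ {\em passive} if $x_j\to\infty$ and $m_j=O(x_j)$, and {\em active}
otherwise. Suppose that $j$ is passive. Since $r\ge2$,
\[
n_j=m_j\Big/\prod_ix_{ji}=O(|x_j|^{1-r})\longrightarrow0.
\]
Hence $j\ne k$, and $y_j=x_j+o(1)$. It follows that
\[
m_{j+1}=m_j\prod_i\frac{y_{ji}}{x_{ji}}=m_j\bigl(1+o(|x_j|^{-1})\bigr)=m_j+o(1).
\]
In particular $y_j\to\infty$ and $m_{j+1}=O(y_j)$. Conversely, by the same
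computation with $x$ and $y$ exchanged, these last two conditions imply that $j$
is passive. Therefore, if $j$ is active,
\begin{equation}\label{active}
x_j\text{ is }O(1)\text{ or }o(m_j),\qquad y_j\text{ is }O(1)\text{ or }o(m_{j+1}).
\end{equation}

The index $k$ is active. Let $j$ be any active index and $j'$ the next one, where
$j<j'\le j+k$. Put $m=m_{j+1}$ and $H=h_{j+1}+\dots+h_{j'}$. The indices in
between are passive, so $m_{j+1},\dots,m_{j'}$ are all $m+o(1)$. Adding the
relations $y_{l-1}-x_l=h_lm_l+o(1)$ for $j<l\le j'$ gives
\[
y_j-x_{j'}=Hm+o(1).
\]
If $H=0$, the left side tends to $0$. If $H\ne0$, then $m$ cannot tend to
infinity, because \eqref{active} would make the left side $o(m)$. So in this case
$m$ is bounded, and by \eqref{active} both $y_j$ and $x_{j'}$ are bounded.

In either case $y_j-x_{j'}$ is bounded. Summing over the active indices shows that
$\sum_j(x_j-y_j)$ is bounded. If $k$ is the only active index, then $x_k-y_k$ is
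bounded too. Otherwise the two sums $H$ adjacent to $k$ are nonzero by
\eqref{sep}, so $x_k$ and $y_k$ are each bounded. By \eqref{value}, $\Psi$ is
bounded, which is a contradiction.
\end{proof}

\begin{lemma}\label{complex}
Over $\C$, the complex $\cF$ is lisse near $D$, and $\cG$ is lisse near
$\Gm\times\{\infty\}$.
\end{lemma}

\begin{proof}
We work in the classical topology. Fix $n$ with $|n|>\rho$. The subvariety
$n_k=n$ of $Z(\C)$ is a product of copies of $\C^*$, and its invariant metric is
complete. By Lemma \ref{grad}, the gradient of $\Psi$ on it is bounded below where
$|\Psi|>\rho$. So constant vector fields on $\{|u|>\rho\}$ lift to bounded vector
fields, whose flows show that $\Psi$ is a locally trivial fibration over
$\{|u|>\rho\}$. (This is the usual non-proper form of Ehresmann's theorem; see
\cite{Ra}.) Thus the restriction of $\cF$ to this vertical line is locally
constant for $|u|>\rho$.

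The points at which $\cF$ is not lisse form a proper closed algebraic subset of
$\A^2$. Consider a curve in this set which is not a vertical line. Near a general
point of the curve, the vertical lines are transversal to it, and the cohomology
sheaves of $\cF$ are topologically pulled back from such a line. So their
restrictions to the line are not all locally constant at that point. The curve
therefore lies in $\{|n|\le\rho\}\cup\{|u|\le\rho\}$, and its closure misses $D$.
Vertical lines also miss $D$, and isolated points can be covered by vertical
lines. Hence $\cF$ is lisse off a curve $\Sigma$ whose closure misses $D$.

Far from the origin, $\Sigma$ is smooth, $\cF|_\Sigma$ is lisse, and the tangent
to $\Sigma$ is close to a coordinate direction. So if $\tau$ stays in a compact
subset of $\C^*$ and $|c|$ is large, the line $\tau n+u=c$ meets $\Sigma$ only at
such points, transversally, and not at infinity. These lines, stratified by their
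intersections with $\Sigma$, form a locally trivial family. Thus $\cG$ is locally
constant on a punctured neighborhood of $\C^*\times\{\infty\}$. Its non-lisse
locus is algebraic, so this holds on a Zariski neighborhood as well.
\end{proof}

\subsection{Passage to characteristic $q$}

Let $S$ be the open subscheme of $\A^{2k-1}$ over $\Z[1/2]$, with coordinates
$h_1,\dots,h_k,t_1,\dots,t_{k-1}$, on which $k$ is separated. The complexes $\cF$
and $\cG$ are defined over $S$, compatibly with base change. By Lemmas
\ref{complex} and \ref{spread}, the following holds for large $q$ at every point
of $S(\ol\F_q)$:
\begin{equation}\label{tame}
\begin{gathered}
\cF\text{ is lisse near }D\text{ and tame along it;}\\
\cG\text{ is lisse near }\Gm\times\{\infty\}\text{ and tame along it.}
\end{gathered}
\end{equation}
We now extend scalars to $\ol\Q_\ell$.

\begin{lemma}\label{lisse}
Let $q$ be large, and fix a point of $S(\ol\F_q)$. Then the groups
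$H_c^*(Z,\cL(\tau n_k+\Psi))$ form lisse sheaves in $\tau\in\Gm$.
\end{lemma}

\begin{proof}
These groups are the cohomology of the fibers of $\Gm\times\PP^1\to\Gm$ with
coefficients in $\cG\otimes\cL(c)$, extended by zero. It suffices to show that
this complex is universally locally acyclic (ULA) over $\Gm$. For the basic
properties of this notion see \cite{SGA45}, Th.~finitude and its appendix.

First we show that $\cG$ is ULA over $\Gm$. Let
\[
\mathcal I=\{((n:u:s),\tau,c)\in\PP^2\times\Gm\times\A^1\mid\tau n+u=cs\}.
\]
This is a $\PP^1$-bundle over $\Gm\times\A^1$, and $\cG$ is the direct image of
the pullback to $\mathcal I$ of $\cF$, extended by zero to $\PP^2$. The open set
$s\ne0$ of $\mathcal I$ is $\A^2\times\Gm$. There the complex comes from the first
factor, so it is ULA over $\Gm$. The divisor $s=0$ is smooth over $\Gm$ and maps
into $D$, and near it the map $\mathcal I\to\PP^2$ is smooth. By \eqref{tame},
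the complex is there the extension by zero of a tame lisse complex, so it is
again ULA. Proper direct images preserve this property. Hence $\cG$ is ULA over
$\Gm$, and so is $\cG\otimes\cL(c)$ on $\Gm\times\A^1$.

Near $c=\infty$, each cohomology sheaf of $\cG$ is lisse and tame by
\eqref{tame}. After tensoring with $\cL(c)$, its Swan conductor at $\infty$ equals
its rank on every fiber. By Deligne's semicontinuity theorem (\cite{La},
Th\'eor\`eme 2.1.1), constancy of the rank and the Swan conductor implies that the
extension by zero is ULA along $c=\infty$.
\end{proof}

\subsection{The mean square}

Assume now that $k-1$ and $k$ are both separated. Fix all parameters in $\F_q$
except $(t_{k-1},t_k)$. The definitions of $\Kl_r$, $U$ and $T$ make sense over
every finite extension $F$ of $\F_q$, and \eqref{unit} and \eqref{Tsum} persist.
By \eqref{Tsum} and \cite{De}, $T$ is the trace function of a mixed complex $\cK$
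on $\Gm^2$. The total dimension of each stalk of $\cK$ is at most a constant
$C=C(r,k)$, by the uniform bounds for Betti numbers of exponential sums
\cite{Ka01}.

Put $A=U^*E_{h_k}U$. Then
\[
T=\sum_{n,n'\in F^*}e_q\bigl(\Tr_{F/\F_q}(t_{k-1}n+t_kn')\bigr)A(n,n')A'(n',n),
\]
where $A'$ is the rest of the word. It has operator norm at most $1$, so
$\sum|A'(n',n)|^2\le|F|$. Next,
\[
A(n,n')=|F|^{-1}\sum_{m\in F^*}\ol{\Kl_r(m/n)}\,\Kl_r(m/n')\,
e_q\bigl(\Tr_{F/\F_q}(h_km)\bigr).
\]
The normalized Kloosterman sheaf is lisse of rank $r$ and weight $0$ on $\Gm$,
tame at $0$, with all slopes $1/r$ at $\infty$ (\cite{GKM}, Theorem 4.1.1). We
have $h_k\neq0$ by \eqref{sep}, and $1/r<1$. So the summand is the trace function
of a sheaf of rank $r^2$, tame at $0$, with all slopes $1$ at $\infty$. Its only
nonzero cohomology group is $H^1_c$, of dimension $r^2$. Therefore
$|A(n,n')|\le r^2|F|^{-1/2}$, and Parseval's identity gives
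\begin{equation}\label{ms}
\frac1{|F|^2}\sum_{t_{k-1},t_k\in F}|T|^2
=\sum_{n,n'}|A(n,n')|^2|A'(n',n)|^2\le r^4.
\end{equation}

We finish by applying Lemma \ref{weight} three times. The complex $\cK$ is lisse
on a dense open set $V\subset\Gm^2$, so \eqref{ms} gives $|T|\le C$ on $V$, over
every $F$. For all but finitely many $t_{k-1}\in\ol\F_q^*$, the line
$\{t_{k-1}\}\times\Gm$ meets $V$. By Lemma \ref{lisse}, $\cK$ is lisse on this
whole line, so $|T|\le C$ on it. Finally, fix any $t_k\ne0$. We now know that
$|T|\le C$ at all but finitely many points of $\Gm\times\{t_k\}$. Since $k-1$ is
separated, Lemma \ref{lisse} shows that $\cK$ is lisse on this line too. So
$|T|\le C$ at all of its points, and Proposition \ref{Tminus} is proved.

\section{Asymptotics}

It remains to choose the parameters. Let $N\le q^{1-\eta}$, and take
\[
L=\tfrac12q^{\eta/2},\qquad X=\tfrac12q^{1-\eta/2},\qquad
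k=\lceil16/\eta\rceil+8.
\]
Then $K=\lfloor q^{\eta/2}\rfloor$ and $K^{k/8-1}\gg q$. Proposition \ref{Ibound}
gives $I_k^-\ll1$, and also $I_k^+\ll1$ if $r\ge3$. By Proposition \ref{spec} and
Lemma \ref{primes},
\[
(\nu^-)^{2k}\ll q^{-\eta/2}(\log q)^2.
\]
Since $k<25/\eta$, this yields $\nu^-\ll q^{-\eta^2/100}$, which is \eqref{minus}
by \eqref{nu}. If $r\ge3$, Lemma \ref{divisors} gives in the same way
\[
(\nu^+)^{2k}\ll\exp(-c_1\log q/\log\log q),
\]
and \eqref{plus} follows.

For \eqref{short} we may assume $N\le\frac12q^{2/3}$, since otherwise it is
contained in \eqref{triv}. Take $k=2$, $X=q^{2/3}$ and $L=q^{2/3}/N$. Then
$K\gg q^{1/3}$, so $I_2^-\ll1$. Hence
\[
(\nu^-)^4\ll Nq^{-2/3}(\log q)^2,
\]
which gives \eqref{short} and completes the proof of Theorem \ref{main}.

\begin{thebibliography}{FKMS}

\bibitem[AS]{AS} A. Adolphson and S. Sperber, {\em Exponential sums and Newton
polyhedra: cohomology and estimates}, Ann. of Math. 130 (1989), 367--406.

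\bibitem[BG]{BG} J. Bourgain and A. Gamburd, {\em Uniform expansion bounds for
Cayley graphs of $\operatorname{SL}_2(\F_p)$}, Ann. of Math. 167 (2008), 625--642.

\bibitem[BP]{BP} V. Blomer and A. Pascadi, {\em Bilinear forms with Kloosterman
sums via quadratic characters}, arXiv:2607.24311.

\bibitem[Cau]{Cau} {\em The Cauchy distribution of fixed-denominator Dedekind
sums}, arXiv:2612.39726.

\bibitem[De]{De} P. Deligne, {\em La conjecture de Weil II}, Publ. Math. IH\'ES
52 (1980), 137--252.

\bibitem[DFI]{DFI} W. Duke, J. Friedlander and H. Iwaniec, {\em Bilinear forms
with Kloosterman fractions}, Invent. Math. 128 (1997), 23--43.

\bibitem[DL]{DL} J. Denef and F. Loeser, {\em Weights of exponential sums,
intersection cohomology, and Newton polyhedra}, Invent. Math. 106 (1991),
275--294.

\bibitem[FKM]{FKM} \'E. Fouvry, E. Kowalski and Ph. Michel, {\em Algebraic trace
functions over the primes}, Duke Math. J. 163 (2014), 1683--1736.

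\bibitem[FKMS]{FKMS} \'E. Fouvry, E. Kowalski, Ph. Michel and W. Sawin,
{\em Bilinear forms with trace functions}, preprint, 2025.

\bibitem[IK]{IK} H. Iwaniec and E. Kowalski, {\em Analytic number theory}, AMS
Colloquium Publications 53, 2004.

\bibitem[Ka1]{Ka80} N. Katz, {\em Sommes exponentielles}, Ast\'erisque 79, 1980.

\bibitem[Ka2]{GKM} N. Katz, {\em Gauss sums, Kloosterman sums, and monodromy
groups}, Annals of Mathematics Studies 116, 1988.

\bibitem[Ka3]{Ka01} N. Katz, {\em Sums of Betti numbers in arbitrary
characteristic}, Finite Fields Appl. 7 (2001), 29--44.

\bibitem[KMS]{KMS} E. Kowalski, Ph. Michel and W. Sawin, {\em Bilinear forms with
Kloosterman sums and applications}, Ann. of Math. 186 (2017), 413--500.

\bibitem[KN]{KN} R. Khan and H. T. Ngo, {\em Nonvanishing of Dirichlet
$L$-functions}, Algebra Number Theory 10 (2016), 2081--2091.

\bibitem[La]{La} G. Laumon, {\em Semi-continuit\'e du conducteur de Swan
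(d'apr\`es P. Deligne)}, Ast\'erisque 82--83 (1981), 173--219.

\bibitem[Pa]{Pa} A. Pascadi, {\em Non-abelian amplification and bilinear forms
with Kloosterman sums}, preprint, 2025.

\bibitem[Ra]{Ra} P. Rabier, {\em Ehresmann fibrations and Palais--Smale
conditions for morphisms of Finsler manifolds}, Ann. of Math. 146 (1997),
647--691.

\bibitem[SGA1]{SGA1} A. Grothendieck, {\em Rev\^etements \'etales et groupe
fondamental}, Lecture Notes in Math. 224, 1971.

\bibitem[SGA$4\frac12$]{SGA45} P. Deligne, {\em Cohomologie \'etale}, Lecture
Notes in Math. 569, 1977.

\bibitem[Sh]{Sh} I. Shkredov, {\em Modular hyperbolas and bilinear forms of
Kloosterman sums}, J. Number Theory 220 (2021), 182--211.

\bibitem[SX]{SX} P. Sarnak and X. Xue, {\em Bounds for multiplicities of
automorphic representations}, Duke Math. J. 64 (1991), 207--227.

\end{thebibliography}
\end{document}
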